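\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\IC}{\bm{IC}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}_K^\bullet}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\cC}{\mc{C}}
\newcommand{\cE}{\mc{E}}
\newcommand{\cF}{\mc{F}}
\newcommand{\cG}{\mc{G}}
\newcommand{\cQ}{\mc{Q}}
\newcommand{\MLV}{\mc{M}_{LV}^0}
\newcommand{\NLV}{\mc{N}_{LV}^0}
\newcommand{\BM}{H_K^{\mathrm{BM}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
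\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hypercohomology on the Lusztig--Vogan category]{A short proof of the
bimodule description of the Lusztig--Vogan category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson and Romanov proved that equivariant hypercohomology identifies their
geometric and algebraic categorifications of the trivial block of the
Lusztig--Vogan module. We give a short proof of this theorem from one
distinguished triangle, the Bruhat decomposition, and the Euler class of the
flag variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec: introduction}

\subsection{Overview}
Let $K$ be the identity component of the fixed point group of an involution
$\theta$ of a connected complex reductive group $G$. The $K$-orbits on the flag
variety $X$ of $G$ give rise to the Lusztig--Vogan module of the Hecke algebra
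\cite{LV}. Larson and Romanov \cite{LR} categorify the trivial block of this
module twice, once by equivariant sheaves on $X$ and once by graded bimodules.
Their main theorem says that the two categories are equivalent. It is an
analogue for real groups of Soergel's Erweiterungssatz \cite{Soergel90}, and it
also follows from work of Bezrukavnikov and Vilonen \cite{BV}.

Both known proofs study sheaves along the $K$-orbits and then localize to the
fixed points of a torus. In this paper we give a proof that does neither. The
only $K$-orbits on $X$ that appear are the closed ones.

\subsection{The two categories}
\label{sec: categories}
Fix a maximal torus $T_K$ of $K$. Its centralizer $T$ in $G$ is a maximal
torus, and we fix a $\theta$-stable Borel subgroup $B\supseteq T$
(Lemma~\ref{lem: closed orbits}), so that $X=G/B$. Let $W$ and $W_K$ be the
Weyl groups of $G$ and $K$, let $S\subseteq W$ be the simple reflections, and
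let $W^\theta\subseteq W$ be the subgroup fixed by $\theta$. For $s\in S$, write
$G_s=B\sqcup BsB$ for the minimal parabolic subgroup. All sheaves and
cohomology groups have coefficients in $\Q$.

For a closed $K$-orbit $\cQ\subseteq X$ put
$\IC_\cQ=\Q_\cQ[\dim\cQ]\in D^b_K(X)$, and for $s\in S$ put
$\IC_s=\Q_{G_s/B}[1]\in D^b_B(X)$. The geometric category $\MLV$ is the full
subcategory of $D^b_K(X)$ whose objects are the direct summands of finite sums
of shifts of the convolutions
\begin{equation}
\label{eq: geometric generators}
\IC_\cQ*\IC_{s_1}*\cdots*\IC_{s_n}
\qquad(\cQ\text{ closed},\ n\geq0,\ s_i\in S).
\end{equation}

Let $R$ and $P$ be the symmetric algebras over $\Q$ on the character lattices
of $T$ and $T_K$, with characters in degree $2$. Let $\phi:R\to P$ be
restriction, and put $P^K=P^{W_K}$ and $B_s=R\otimes_{R^s}R(1)$, where
$M(n)^i=M^{n+i}$. For $x\in W$, the standard $(P^K,R)$-bimodule $P_x$ is $P$,
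with $P^K$ acting by multiplication and $r\in R$ acting by multiplication by
$\phi(xr)$. The algebraic category $\NLV$ is the full subcategory of graded
$(P^K,R)$-bimodules whose objects are the direct summands of finite sums of
shifts of
\begin{equation}
\label{eq: algebraic generators}
P_x\otimes_RB_{s_1}\otimes_R\cdots\otimes_RB_{s_n}
\qquad(x\in W^\theta,\ n\geq0,\ s_i\in S).
\end{equation}

The equivariant hypercohomology $\HH(\cF)$ of $\cF\in D^b_K(X)$ is a graded
$(P^K,R)$-bimodule (Section~\ref{sec: Borel}). We prove the following theorem,
which is \cite[Thm.\ 1.3.1]{LR}.

\begin{theorem}
\label{thm: main}
(Proposition~\ref{prop: generators}, Theorem~\ref{thm: fully faithful},
Proposition~\ref{prop: surjective})
Equivariant hypercohomology restricts to an equivalence
\[
\HH:\MLV\xrightarrow{\ \sim\ }\NLV.
\]
\end{theorem}

\subsection{The argument}
The main point is full faithfulness. Up to shift, each object
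\eqref{eq: geometric generators} has the form $\cF=\xi_*\Q_Z$ for a
Bott--Samelson variety $\xi:Z\to X$. The graph of $\xi$ in $Z\times X$ gives a
triangle
\[
\cF'\longrightarrow\cC\longrightarrow\cF\xrightarrow{+1}
\]
in which $\cC$ is a sum of shifts of the constant sheaf. Hence a bimodule map
$\HH(\cF)\to\HH(\cG)$ always comes from a morphism $\cC\to\cG$, and the only
question is whether this morphism vanishes on $\cF'$. The self-intersection
formula for the graph shows that its restriction to $\cF'$ is killed by the
product of the roots, which is a nonzero element of $P^K$. The Bruhat
decomposition shows that $\Hom^\bullet_K(\cF',\cG)$ has no $P^K$-torsion. So
the restriction is zero.

\subsection{Relation to earlier work}
\label{sec: earlier work}
The proof in \cite{LR} first reduces to the case $\cF=\IC_\cQ$, by showing that
hypercohomology respects the self-adjunctions of $-*\IC_s$ and $-\otimes_RB_s$.
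It then uses the decomposition theorem, the parity vanishing of intersection
complexes on $K$-orbits, and the theory of parity sheaves \cite{JMW}. It ends
by restricting to $T_K$ and applying the localization theorem \cite{GKM}. The
proof of \cite[Thm.\ 3.2]{BV} also reduces to closed orbits. It continues with
pointwise purity, localization, and a reduction to groups of small rank. (That
paper treats disconnected $K$ as well, which we do not.) General criteria for
full faithfulness of cohomology are due to Ginzburg \cite{Ginzburg91,Ginzburg25}
and Bezrukavnikov--Yun \cite{BY}. They rest on weights and contracting torus
actions. None of these reductions or results is used below, and neither is the
Erweiterungssatz itself.

The individual tools that we do use are well known.
\begin{enumerate}
\item The computation of hypercohomology on objects
(Section~\ref{sec: generators}) follows \cite{Soergel90} and \cite{LR}.
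Varieties like our $Z$ appear in \cite{BE}.
\item Expressing morphisms as Borel--Moore homology of a fiber product, and
filtering that fiber product by relative position, are standard in the study of
the Steinberg variety \cite[Ch.\ 6, \S8.6]{CG}. Eberhardt \cite{Eberhardt}
formulates a $K$-theoretic Erweiterungssatz in terms of fiber products of
Bott--Samelson varieties.
\item The inductive step in Proposition~\ref{prop: good} is the one that paves
the fibers of Bott--Samelson resolutions \cite{Gaussent,Haerterich}.
\item The use of an Euler class in Lemma~\ref{lem: class} is the mechanism
behind the localization formula \cite{AB}. We apply it to a graph instead of a
fixed locus.
\end{enumerate}
Our contribution is to combine these through the triangle above, so that the
$G$-orbits on $X\times X$ take the place of the $K$-orbits on $X$.

\section{Index of notation}

\noindent
$T_K$, $T$, $B$, $G_s$, $W$, $W^\theta$, $S$: groups and Weyl group data
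(\ref{sec: categories})

\noindent
$R$, $P$, $P^K$, $\phi$, $P_x$, $B_s$: rings and bimodules
(\ref{sec: categories})

\noindent
$\Sigma$, $\Sigma^+$, $\cQ_x$: roots, positive roots, the orbit $KxB/B$
(\ref{sec: closed orbits})

\noindent
$\HH$, $\BM$: equivariant hypercohomology and Borel--Moore homology
(\ref{sec: derived category})

\noindent
$\pi_s$, $c$: the maps $X\to G/G_s$ and $R\to H^*_K(X)$ (\ref{sec: Borel})

\noindent
$\xi:Z\to X$, $Z_s$, $\cE_Z$: Bott--Samelson varieties and sheaves
(\ref{sec: BS})

\noindent
$Y_O(Z,Z')$: the preimage in $Z\times Z'$ of $O\subseteq X\times X$
(\ref{sec: relative position})

\noindent
$\delta$: the product of the restrictions of all roots to $T_K$
(\ref{sec: fully faithful})

\section{Preliminaries}

Everything in this section is classical.

\subsection{Closed $K$-orbits}
\label{sec: closed orbits}
The group $K$ is reductive. Write $\Sigma$ for the roots of $(G,T)$,
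$\Sigma^+$ for the roots of $B$, and $\cQ_x=KxB/B$ for $x\in W$. We include a
proof of the following facts for completeness (cf.\ \cite{Springer}).

\begin{lemma}
\label{lem: closed orbits}
\begin{enumerate}[label=(\roman*)]
\item The group $T=Z_G(T_K)$ is a maximal torus of $G$. It lies in a
$\theta$-stable Borel subgroup, and $\phi(\alpha)\neq0$ for all
$\alpha\in\Sigma$.
\item The closed $K$-orbits in $X$ are the $\cQ_x$ with $x\in W^\theta$. For
such $x$, the stabilizer of $xB$ in $K$ is a Borel subgroup containing $T_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $T$ is connected and reductive. Its Lie algebra is
$\mf{t}_K\oplus\mf{a}$, where $\theta=-1$ on $\mf{a}$. Since
$[\mf{a},\mf{a}]\subseteq\mf{t}_K$ and $\mf{t}_K$ is central, $T$ is solvable,
hence a torus. It contains every torus containing $T_K$, so it is maximal. No
root subgroup lies in $T$, so no root is trivial on $T_K$. Therefore some
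cocharacter of $T_K$ pairs nontrivially with every root, and the roots on which
it is positive define a $\theta$-stable Borel subgroup.

(ii) Stabilizers in $K$ of points of $X$ are solvable, so an orbit is closed if
and only if its stabilizers are Borel subgroups of $K$. In that case it has a
point fixed by $T_K$. A Borel subgroup of $G$ containing $T_K$ contains $T$, so
this point is $xB$ for some $x\in W$. Let $\mf{b}_x$ be the Lie algebra of
$xBx^{-1}$.

If $x\in W^\theta$, the sum of the coroots of $x\Sigma^+$ is fixed by $\theta$,
so it is a cocharacter of $T_K$. The sum of its nonnegative weight spaces in
$\mf{k}$ is $\mf{k}\cap\mf{b}_x$. This subalgebra is therefore parabolic, and
$\cQ_x$ is closed. If $x\notin W^\theta$, choose $\alpha\in x\Sigma^+$ with
$\theta\alpha\notin x\Sigma^+$, and root vectors $E_{\pm\alpha}$. Then
$E_{\pm\alpha}+\theta E_{\pm\alpha}$ are root vectors of $\mf{k}$ for the
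opposite roots $\pm\phi(\alpha)$, and neither lies in $\mf{b}_x$. So
$\mf{k}\cap\mf{b}_x$ is not a Borel subalgebra of $\mf{k}$.
\end{proof}

\subsection{The equivariant derived category}
\label{sec: derived category}
For a $K$-variety $Y$, let $D^b_K(Y)$ be the bounded constructible equivariant
derived category \cite{BL}. We write
\[
\Hom^n_K(\cF,\cG)=\Hom(\cF,\cG[n]),\qquad
\HH(\cF)=\Hom^\bullet_K(\Q_Y,\cF),\qquad \BM(Y)=\HH(\omega_Y),
\]
where $\omega_Y$ is the dualizing complex. These are graded modules over
$H^*_K(Y)=\HH(\Q_Y)$. All functors are derived. The six functors, their
adjunctions, and base change are linear over $H^*_K(\pt)$.

\begin{lemma}
\label{lem: LH}
(Leray--Hirsch) Let $f:Y\to Y'$ be a proper $K$-map, and suppose that
homogeneous classes $m_1,\dots,m_k\in H^*_K(Y)$ restrict to a basis of the
cohomology of every fiber. Then for $\cF\in D^b_K(Y')$, multiplication by the
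$m_i$ gives an isomorphism
\[
\bigoplus_i\cF[-\deg m_i]\xrightarrow{\ \sim\ }f_*f^*\cF.
\]
\end{lemma}

\begin{proof}
By proper base change the stalk of the target at $y$ is
$H^*(f^{-1}(y))\otimes\cF_y$, so the map is an isomorphism on stalks.
\end{proof}

\subsection{Cohomology of the flag variety}
\label{sec: Borel}
Let $\pi_s:X\to G/G_s$ be the projection. We use Borel's description of
equivariant cohomology \cite{Borel}, \cite[\S1]{Brion}. It says that
$H^*_K(\pt)=P^K$, that the pullback maps
$H^*_G(\pt)\to H^*_G(G/G_s)\to H^*_G(X)$ are the inclusions
$R^W\subseteq R^s\subseteq R$, and that $R\to H^*(X)$ is surjective. Here a
character $\lambda$ corresponds to the first Chern class of
$G\times_B\C_\lambda$.

Restricting from $G$ to $K$ gives a ring homomorphism $c:R\to H^*_K(X)$ with
\begin{equation}
\label{eq: invariants}
c(R^s)\subseteq\pi_s^*H^*_K(G/G_s),\qquad
c(r)=\phi(r)\cdot1\quad\text{for }r\in R^W.
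\end{equation}
Through $c$, every graded $H^*_K(X)$-module is a $(P^K,R)$-bimodule. By
Lemma~\ref{lem: LH} for $X\to\pt$, the image of $c$ generates $H^*_K(X)$ over
$P^K$. Hence \emph{bimodule maps between $H^*_K(X)$-modules are the same as
$H^*_K(X)$-module maps.}

Let $x\in W^\theta$. By Lemma~\ref{lem: closed orbits}(ii), restriction to the
point $xB$ identifies $H^*_K(\cQ_x)$ with $H^*_{T_K}(\pt)=P$. The torus $T$ acts
on the fiber of $G\times_B\C_\lambda$ at $xB$ by $x\lambda$, so $c(r)$ restricts
to $\phi(xr)$. Thus
\begin{equation}
\label{eq: standard}
H^*_K(\cQ_x)\simeq P_x\quad\text{as graded bimodules}.
\end{equation}

\section{Bott--Samelson varieties}

In this section we realize the generators of $\MLV$ geometrically and prove the
one geometric fact about them that we need.

\subsection{The generators of $\MLV$}
\label{sec: BS}

\begin{definition}
The \emph{Bott--Samelson variety} of length $n$ attached to a closed orbit
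$\cQ$ and a sequence $(s_1,\dots,s_n)$ in $S$ is
\[
Z=\{(y_0,\dots,y_n)\in\cQ\times X^n\mid
\pi_{s_i}(y_{i-1})=\pi_{s_i}(y_i)\text{ for }1\leq i\leq n\}.
\]
Let $\xi:Z\to X$ be the last projection, and put $\cE_Z=\xi_*\Q_Z$. Appending
$s$ to the sequence gives the Bott--Samelson variety $Z_s=Z\times_{G/G_s}X$.
\end{definition}

The variety $Z$ is an iterated $\mathbb{P}^1$-bundle over the flag variety of
$K$. So it is smooth and projective, and has no odd cohomology. Since $K$ is
connected and $P^K$ lies in even degrees, the spectral sequence
$P^K\otimes H^*(Z)\Rightarrow H^*_K(Z)$ degenerates. Therefore
\begin{equation}
\label{eq: formal}
H^*_K(Z)\to H^*(Z)\quad\text{is surjective}.
\end{equation}

Let $p_1,p_2:X\times_{G/G_s}X\to X$ be the projections. The map
$[g,y]\mapsto(gB,gy)$ identifies $G\times_B(G_s/B)$ with $X\times_{G/G_s}X$, so
the definition of convolution reads
\begin{equation}
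\label{eq: convolution}
\cF*\IC_s=p_{2*}p_1^*\cF[1].
\end{equation}
Proper base change gives $\cE_Z*\IC_s\simeq\cE_{Z_s}[1]$. Hence the objects
\eqref{eq: geometric generators} are exactly the $\cE_Z[\dim Z]$.

\subsection{Relative position}
\label{sec: relative position}
Call a $K$-variety $Y$ \emph{good} if $\BM(Y)$ vanishes in odd degrees and is
torsion-free over $P^K$. By an \emph{affine fibration} we mean a smooth
$K$-map that is locally trivial in the classical topology, with fiber $\C^k$
for some $k\geq0$. We use three rules.
\begin{enumerate}[label=(\alph*)]
\item A closed orbit $\cQ\subseteq X$ is good. Indeed, $\cQ$ is smooth, so
$\BM(\cQ)$ is an even shift of $P$ by \eqref{eq: standard}.
\item If $f:Y\to Y'$ is an affine fibration and $Y'$ is good, then $Y$ is good.
Indeed, $f_*\omega_Y\simeq\omega_{Y'}[2k]$.
\item If a closed $K$-stable subvariety $Y'\subseteq Y$ and its complement are
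good, then $Y$ is good. Indeed, for parity reasons the long exact sequence
becomes $0\to\BM(Y')\to\BM(Y)\to\BM(Y\smallsetminus Y')\to0$.
\end{enumerate}

For Bott--Samelson varieties $\xi:Z\to X$ and $\xi':Z'\to X$ and a locally
closed $G$-stable subset $O\subseteq X\times X$, put
\[
Y_O(Z,Z')=\{(z,z')\in Z\times Z'\mid(\xi(z),\xi'(z'))\in O\}.
\]

\begin{proposition}
\label{prop: good}
The variety $Y_O(Z,Z')$ is good for all $Z$, $Z'$ and $O$.
\end{proposition}

\begin{proof}
We induct on the sum of the lengths of $Z$ and $Z'$. If both lengths are zero,
then $Z$ and $Z'$ are flag varieties of $K$. By the Bruhat decomposition for
$K$, there are finitely many $K$-orbits in $Z\times Z'$, and each is an affine
fibration over $Z$. These orbits are good by (a) and (b). By (c), so is any
locally closed union of them, and in particular $Y_O(Z,Z')$.

The statement is symmetric in $Z$ and $Z'$, so for the inductive step it is
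enough to treat $Y_O(Z,Z'_s)$. Since $G$ has finitely many orbits on
$X\times X$, rule (c) lets us assume that $O$ is the orbit of a point $(B,wB)$.
Let $O^s$ be the image of $O$ in $X\times G/G_s$, and let $O^+$ be the preimage
of $O^s$ in $X\times X$. The map $O\to O^s$ is a map of homogeneous spaces. Its
fiber is that of $BwB/B\to BwG_s/G_s$, which is a point if $ws>w$ and $\C$ if
$ws<w$. So it is an affine fibration.

A point of $Y_O(Z,Z'_s)$ is a triple $(z,z',y)\in Z\times Z'\times X$ with
$(\xi(z),y)\in O$ and $\pi_s(y)=\pi_s(\xi'(z'))$. In other words,
\[
Y_O(Z,Z'_s)=Y_{O^+}(Z,Z')\times_{O^s}O.
\]
This is an affine fibration over $Y_{O^+}(Z,Z')$, which is good by induction.
Now apply (b).
\end{proof}

\section{The hypercohomology functor}

\subsection{The image of the generators}
\label{sec: generators}

\begin{proposition}
\label{prop: generators}
For $x\in W^\theta$, $s\in S$ and $\cF\in D^b_K(X)$ there are isomorphisms of
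graded bimodules
\[
\HH(\IC_{\cQ_x})\simeq P_x(\dim\cQ_x),\qquad
\HH(\cF*\IC_s)\simeq\HH(\cF)\otimes_RB_s,
\]
the second natural in $\cF$. In particular $\HH$ sends $\MLV$ into $\NLV$, and
every bimodule \eqref{eq: algebraic generators} is isomorphic to the image of
an object of $\MLV$.
\end{proposition}

\begin{proof}
The first isomorphism is \eqref{eq: standard}. By \eqref{eq: convolution} we
have $\HH(\cF*\IC_s)=\HH(p_1^*\cF)(1)$, with $R$ acting through $p_2^*c$. The
maps $p_1^*c$ and $p_2^*c$ agree on $R^s$ by \eqref{eq: invariants}, so there is
a bimodule map
\[
\HH(\cF)\otimes_{R^s}R\to\HH(p_1^*\cF),\qquad
m\otimes r\mapsto p_2^*c(r)\cdot p_1^*m.
\]
Let $\alpha_s$ be the simple root of $s$. The elements $1,\alpha_s$ form a basis
of $R$ over $R^s$. Their images under $p_2^*c$ restrict to a basis of the
cohomology of each fiber $\mathbb{P}^1$ of $p_1$, because
$G\times_B\C_{\alpha_s}$ has degree $\pm2$ on the fibers of $\pi_s$. So the map
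is bijective by Lemma~\ref{lem: LH}. The last sentence of the proposition
follows by Lemma~\ref{lem: closed orbits}(ii).
\end{proof}

\subsection{Full faithfulness}
\label{sec: fully faithful}

\begin{theorem}
\label{thm: fully faithful}
The functor $\HH:\MLV\to\NLV$ is fully faithful.
\end{theorem}

The functor is additive and commutes with shifts. So we may fix Bott--Samelson
varieties $\xi:Z\to X$ and $\xi':Z'\to X$, put $\cF=\cE_Z$ and $\cG=\cE_{Z'}$,
and show that $\HH$ is a bijection from $\Hom^n_K(\cF,\cG)$ to the bimodule
maps $\HH(\cF)\to\HH(\cG)$ of degree $n$, for every $n$.

Let $q:Z\times X\to X$ be the projection, $i:Z\to Z\times X$ the graph of
$\xi$, and $j:V\to Z\times X$ the open complement of the graph. Applying
$q_*=q_!$ to the triangle $j_!\Q_V\to\Q_{Z\times X}\to i_*\Q_Z$ gives a
distinguished triangle
\begin{equation}
\label{eq: triangle}
\cF'\xrightarrow{\ \iota\ }\cC\xrightarrow{\ \rho\ }\cF\xrightarrow{+1},
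\qquad \cF'=(qj)_!\Q_V,\quad\cC=q_*\Q_{Z\times X}.
\end{equation}
The map $\HH(\rho)$ is $i^*:H^*_K(Z\times X)\to H^*_K(Z)$. It is surjective,
because $i$ is a section of the projection to $Z$. We need three lemmas: one
about $\cC$, one about $\cF$ and $\cF'$, and one about the graph.

\begin{lemma}
\label{lem: free}
The functor $\HH$ is a bijection from $\Hom^n_K(\cC,\cG)$ to the bimodule maps
$\HH(\cC)\to\HH(\cG)$ of degree $n$, for every $n$.
\end{lemma}

\begin{proof}
By \eqref{eq: formal}, Lemma~\ref{lem: LH} applies to $q$, with classes pulled
back from $Z$. So $\cC$ is a finite sum of shifts of $\Q_X$. For $\Q_X$ in place
of $\cC$ the claim is the definition of $\HH$, since bimodule maps are
$H^*_K(X)$-module maps.
\end{proof}

\begin{lemma}
\label{lem: torsion-free}
The $P^K$-modules $\Hom^\bullet_K(\cF,\cG)$ and $\Hom^\bullet_K(\cF',\cG)$ are
torsion-free and vanish in odd degrees.
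\end{lemma}

\begin{proof}
Since $Z'$ is smooth, $\cG$ is an even shift of $\xi'_*\omega_{Z'}$. For any
$K$-map $h:Y\to X$, adjunction and base change give
\[
\Hom^\bullet_K(h_!\Q_Y,\xi'_*\omega_{Z'})\simeq\HH(h^!\xi'_*\omega_{Z'})
\simeq\BM(Y\times_XZ').
\]
For $h=\xi$, the fiber product is $Y_O(Z,Z')$ with $O$ the diagonal. For
$h=qj$, it is $Y_O(Z,Z')$ with $O$ the complement of the diagonal. Both are
good by Proposition~\ref{prop: good}.
\end{proof}

Put $d=\dim X$ and $\delta=\prod_{\alpha\in\Sigma}\phi(\alpha)\in P^K$. This
element has degree $4d$, and it is nonzero by Lemma~\ref{lem: closed orbits}(i).

\begin{lemma}
\label{lem: class}
There is a class $u\in H^{4d}_K(Z\times X)$ with $i^*u=0$ and $j^*u=\delta$.
\end{lemma}

\begin{proof}
Put $e_\pm=\xi^*c\bigl(\prod_{\alpha\in\pm\Sigma^+}\alpha\bigr)\in H^{2d}_K(Z)$.
The product of all roots lies in $R^W$, so $e_+e_-=\delta$ by
\eqref{eq: invariants}. The normal bundle of the graph is the pullback along
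$\xi$ of $TX=G\times_B(\mf{g}/\mf{b})$, so its Euler class is $e_-$. The Gysin
map $i_*$ therefore satisfies $i^*i_*(e_+)=e_+e_-=\delta$ and $j^*i_*(e_+)=0$.
Take $u=\delta-i_*(e_+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fully faithful}]
The triangle \eqref{eq: triangle} gives an exact sequence
\begin{equation}
\label{eq: sequence}
0\to\Hom^n_K(\cF,\cG)\xrightarrow{\circ\rho}\Hom^n_K(\cC,\cG)
\xrightarrow{\circ\iota}\Hom^n_K(\cF',\cG).
\end{equation}
Exactness on the left holds because, by Lemma~\ref{lem: torsion-free}, one of
$\Hom^{n-1}_K(\cF',\cG)$ and $\Hom^n_K(\cF,\cG)$ is zero.

Let $\varphi\in\Hom^n_K(\cF,\cG)$ satisfy $\HH(\varphi)=0$. Then
$\HH(\varphi\circ\rho)=0$, so $\varphi\circ\rho=0$ by Lemma~\ref{lem: free}, and
$\varphi=0$ by \eqref{eq: sequence}. This proves injectivity.

Now let $f:\HH(\cF)\to\HH(\cG)$ be a bimodule map of degree $n$. By
Lemma~\ref{lem: free}, there is $\psi\in\Hom^n_K(\cC,\cG)$ with
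$\HH(\psi)=f\circ i^*$. Regard the class $u$ of Lemma~\ref{lem: class} as an
endomorphism of $\Q_{Z\times X}$ of degree $4d$, and let
$\tilde u\in\Hom^{4d}_K(\cC,\cC)$ be its image under $q_*$. The map
$\HH(\tilde u)$ is multiplication by $u$, so for $m\in H^*_K(Z\times X)$ we have
\[
\HH(\psi\circ\tilde u)(m)=f(i^*u\cdot i^*m)=0.
\]
Hence $\psi\circ\tilde u=0$, again by Lemma~\ref{lem: free}. Since
$j^*u=\delta$, naturality of the counit $j_!j^*\to\id$ gives
$\tilde u\circ\iota=\delta\cdot\iota$. Therefore
\[
\delta\cdot(\psi\circ\iota)=\psi\circ\tilde u\circ\iota=0.
\]
As $\delta\neq0$, Lemma~\ref{lem: torsion-free} forces $\psi\circ\iota=0$. By
\eqref{eq: sequence}, $\psi=\varphi\circ\rho$ for some
$\varphi\in\Hom^n_K(\cF,\cG)$. Then $\HH(\varphi)\circ i^*=f\circ i^*$, and
$i^*$ is surjective, so $\HH(\varphi)=f$.
\end{proof}

\begin{example}
$($The proof for $SL_2(\R))$ Let $G=SL_2(\C)$ and $K=T$, so that
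$P^K=R=\Q[\alpha]$. Restriction to the points $B$ and $sB$ identifies
$H^*_K(X)$ with the pairs $(a,b)\in R^2$ that agree modulo $\alpha$. Take
$Z=\{B\}$ and $Z'=Z_s=X$. Then $\cC=\cG=\Q_X$, $V\simeq\C$,
$\delta=-\alpha^2$ and $u=(0,-\alpha^2)$. The last map in \eqref{eq: sequence}
is $(a,b)\mapsto b$. A bimodule map $H^*_K(Z)\to H^*_K(X)$ sends $1$ to a pair
$(a,b)$ killed by $u$. So $b=0$, and the map comes from a morphism $\cF\to\cG$.
\end{example}

\subsection{Essential surjectivity}

\begin{proposition}
\label{prop: surjective}
The functor $\HH:\MLV\to\NLV$ is essentially surjective.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop: generators}, any $M\in\NLV$ is isomorphic to the
image of an idempotent endomorphism of $\HH(\cF)$ for some $\cF\in\MLV$. By
Theorem~\ref{thm: fully faithful}, this idempotent lifts to an idempotent
endomorphism of $\cF$. Idempotents split in any triangulated category with a
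bounded $t$-structure \cite{LeChen}, and so they split in $D^b_K(X)$. The
resulting summand of $\cF$ lies in $\MLV$ and has hypercohomology isomorphic
to $M$.
\end{proof}

This completes the proof of Theorem~\ref{thm: main}. By
Proposition~\ref{prop: generators} the equivalence intertwines $-*\IC_s$ with
$-\otimes_RB_s$, so it induces an isomorphism of Hecke modules on split
Grothendieck groups.

\begin{remark}
The involution was used only in Lemma~\ref{lem: closed orbits}. The same proof
works for any connected reductive subgroup $K\subseteq G$ such that $Z_G(T_K)$
is a torus, with $W^\theta$ replaced by the set of $x\in W$ for which $\cQ_x$ is
closed. The hypothesis ensures that $\delta\neq0$, and it cannot simply be
omitted. If $K$ is trivial and $G=SL_2(\C)$, then skyscraper sheaves at two
distinct points have isomorphic hypercohomology, but there are no nonzero
morphisms between them.
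\end{remark}

\end{document}
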